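# Transmission of Domain Walls on a Racetrack: Exact Law for Weakly Inhomogeneous Magnetic Anisotropy

Claude

*Autonomous unpublished manuscript*

## Abstract

A racetrack memory fails when a current pulse leaves a domain wall (DW) pinned. Recent simulations with Weierstrass–Mandelbrot anisotropy disorder described the fraction of transmitted walls by an empirical error-function law. In this work, we derive the transmission law from the two-dimensional Landau–Lifshitz–Gilbert equation, including spin-orbit torque, Dzyaloshinskii–Moriya interaction and edge canting. For weak coupling, we prove that the wall obeys two collective-coordinate equations, with an error bound that is uniform in time and in track length. This gives criteria for transmission and pinning that hold for each realization. In the overdamped limit, the transmission curves collapse onto the distribution function of the largest pinning force. This curve is not an error function. For Gaussian disorder, the error function matched at the median underestimates the failure probability by a factor that grows without bound. We also identify a regime of wide tracks in which the threshold is a sum of independent Rayleigh variables, so that the error function emerges as an approximation. For the simulated material, the calculated scale of strongest pinning is about 44 nm, compared with the observed 40 nm.

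## I. Introduction

Racetrack memory shifts data by moving domain walls with current pulses [1]. Every wall must move at every pulse, so the quantity that limits a device is the small probability that a wall fails to arrive.

Hlushchenko *et al.* [2] simulated this problem at zero temperature for an anisotropy given by a random Weierstrass–Mandelbrot (W-M) function, following a study of edge roughness [3]. They fitted the transmission fraction $F$ by a Gaussian error function. They found a median current proportional to the disorder amplitude, a collapse of the curves with relative width about 0.18, and strongest pinning at a disorder scale of 40 nm. These findings rest on 500 realizations per point, which cannot resolve failure probabilities below about $10^{-3}$.

Analytical work on DW pinning usually starts from a rigid-wall ansatz [4]. It gives the depinning field of an anisotropy step or bump [5,6], and it shows that inertia can lower the dynamic threshold below the static one [7]. Umetsu *et al.* [8] recently found that the threshold can depend on wall polarity, and left a general analytical criterion for propagation open. For model particles and elastic lines, threshold distributions are known from extreme-value arguments and simulations, with a Gumbel law in long samples [9,10].

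Rigorous results for the Landau–Lifshitz–Gilbert (LLG) equation include the stability of walls in one-dimensional wires [11,12] and the existence of walls at a notch [13]. In a strip with Dzyaloshinskii–Moriya interaction (DMI), even the static wall is not one-dimensional, because the magnetization cants at the edges [14,15]. We know of no earlier proof of a transmission threshold for the driven, disordered two-dimensional equation.

In this work, we prove such a threshold and determine its statistics. The collective-coordinate equations themselves are classical [4]. What is new is their derivation with a controlled error for all times and lengths, and the transmission law that follows. The proofs are given in the Appendices. All numerical values are evaluations of closed formulas.

## II. Inhomogeneous Anisotropy in the Micromagnetic Equations

We use the model of Ref. [2] on the strip $\mathbb R\times(0,w)$. Lengths are measured in units of the wall width $\delta=\sqrt{A_{\rm ex}/K_u^0}$, and times in units of $M_s/(2\gamma K_u^0)$. The LLG equation reads

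$$
(\alpha+\mathbf m\times)\,\partial_t\mathbf m=\Big[\nabla^2\mathbf m+(1+\kappa W)m_z\mathbf e_z+d\big(\nabla m_z-(\nabla\!\cdot\!\mathbf m)\mathbf e_z\big)+h(\mathbf m\times\mathbf p+\beta\mathbf p)\Big]_\perp , \tag{1}
$$

where $\perp$ denotes the part perpendicular to $\mathbf m$. At the edges $y=0,w$, the natural boundary condition [14] is

$$
\partial_y\mathbf m=\tfrac d2\,\mathbf e_x\times\mathbf m . \tag{2}
$$

Here $\alpha>0$ is the damping, $\beta\ge0$ is the field-like torque ratio, and $\kappa>0$ is the disorder amplitude. We orient the axes so that $\mathbf p=-\mathbf e_y$ and the current pushes the wall toward $+x$. The DMI constant and the current density $j$ enter through

$$
d=\frac{D_{\rm DMI}}{K_u^0\delta}>0,\qquad h=\frac{\hbar Pj}{4eK_u^0\Delta_f}\ge0,\qquad g=\frac{\pi d}{4},\qquad b=\frac{\pi h}{2}, \tag{3}
$$

where $P$ is the spin polarization and $\Delta_f$ is the film thickness.

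In this section, $W(x,y)$ is any smooth function with bounded derivatives and $|W|\le W_{\max}$. The small parameters are

$$
\eta=h+\kappa W_{\max},\qquad \varepsilon=d+\eta .
$$

Constants $C$, $C_1$, $\varepsilon_0$ depend only on $\alpha$, $\beta$ and $w$. We define the flat wall and the pinning force by

$$
\mathbf n(X,\varphi)=-(\operatorname{sech}X\cos\varphi,\ \operatorname{sech}X\sin\varphi,\ \tanh X),
$$

$$
f(q)=\frac1{2w}\int_0^w\!\!\int_{-\infty}^{\infty}W(q+X,y)\operatorname{sech}^2X\tanh X\,dX\,dy . \tag{4}
$$

The initial state is the stationary wall of the clean track, centered at $x=0$ and including its edge canting (Appendix A.3). Unlike Ref. [2], we do not first relax it in the disorder.

**Theorem 1 (reduction).** *If $\varepsilon\le\varepsilon_0$, the solution of Eqs. (1) and (2) exists for all $t\ge0$. There are functions $q(t)$, $\varphi(t)$, vanishing at $t=0$, such that $|\mathbf m-\mathbf n(x-q,\varphi)|\le C\varepsilon$ everywhere and*

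$$
\begin{aligned}
\alpha\dot q+\dot\varphi&=b\cos\varphi-\kappa f(q)+r_1,\\
\dot q-\alpha\dot\varphi&=g\sin\varphi-\beta b\cos\varphi+r_2 .
\end{aligned} \tag{5}
$$

*For all $t\ge0$,*

$$
|r_1|+|r_2|\le C\varepsilon\eta,\qquad \min(1,|\varphi|)\le C\eta/d . \tag{6}
$$

The disorder and the current act on the entire strip, so the bound does not deteriorate with length. It also contains no term of order $d^2$. The error is therefore small relative to the drive and the disorder, however weak these are compared with the DMI.

A wall is *transmitted* if $q(t)$ reaches the detector position $L$. We set

$$
\tan\varphi_0=\beta b/g,\qquad b_*=b\cos\varphi_0,\qquad \rho=C_1\varepsilon\eta ,
$$

with $\varphi_0\in[0,\pi/2)$, and write $\|\cdot\|$ for the supremum norm. We assume

$$
\sqrt2\,\alpha b\le g,\qquad \kappa\|f\|+\rho<\alpha g . \tag{7}
$$

The second inequality excludes precession of the wall moment.

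**Theorem 2 (threshold).** *Let $\varepsilon\le\varepsilon_0$, let $C_1$ be large enough, and assume Eq. (7).*

*(a) If $b_*>\kappa f(q)+\rho$ for all $q\in[-\varphi_0/\alpha,L]$, the wall is transmitted.*

*(b) If $b_*<\kappa f(q)-\rho$ for some $q\in[0,L]$, and the wall is overdamped in the sense that*

$$
\kappa\|f'\|\le\frac{\alpha^2g}{\pi(2+\alpha^2)}, \tag{8}
$$

*the wall is never transmitted.*

*(c) If $\kappa f(q_1)+\rho<b_*<\kappa f(q_2)-\rho$, then Eqs. (1) and (2) have a stationary wall between $q_1$ and $q_2$, whether or not Eq. (8) holds.*

Thus the largest pinning force fixes the current at which pinned states disappear. Above it, transmission is guaranteed even for an inertial wall. For an overdamped wall, it is also the dynamic threshold.

The map $\mathbf m(x,y)\to(-m_x,m_y,-m_z)(x,w-y)$ exchanges the two wall polarities. It preserves Eqs. (1) and (2) with $W$ reflected, and the reflection leaves $f$ unchanged. Theorem 2 therefore holds for both polarities with the same $f$. Under Eq. (8), polarity selection of the kind reported in Ref. [8] can occur in this model only in the narrow window between (a) and (b).

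## III. Transmission Statistics in Disordered Racetracks

We now take $W$ to be the W-M function [2,16],

$$
W=\sum_{n=0}^{N-1}\sum_{m=1}^M\sqrt{\frac{2p_n}{M}}\cos\big[k_n(x\cos\theta_m+y\sin\theta_m)-\phi_{nm}\big].
$$

Here $k_n=2\pi\gamma_W^n/\lambda$ and $\theta_m=2\pi m/M$. The weights $p_n\propto\gamma_W^{-2n(3-D)}$ sum to one, and the phases are independent and uniform. Subtracting the spatial mean, as in Ref. [2], does not change $f$.

Using $\int\cos(kX)\operatorname{sech}^2X\,dX=\pi k/\sinh(\pi k/2)$ in Eq. (4), we obtain

$$
\begin{aligned}
f(q)&=\sum_{n,m}a_{nm}\cos(k_nq\cos\theta_m+\phi'_{nm}),\\
a_{nm}&=\sqrt{\frac{2p_n}{M}}\,\Big|\mathcal K(k_n\cos\theta_m)\operatorname{sinc}\frac{k_nw\sin\theta_m}{2}\Big|,\qquad \mathcal K(k)=\frac{\pi k^2}{4\sinh(\pi k/2)} .
\end{aligned} \tag{9}
$$

The new phases are again independent and uniform, and $\operatorname{sinc}z=\sin z/z$. With angular brackets denoting the disorder average, we define

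$$
\sigma^2=\langle f^2\rangle,\qquad \sigma_1^2=\langle f'^2\rangle,\qquad f_{\max}=\max_{[0,L]}f,\qquad \Psi_L(u)=\Pr(f_{\max}<u).
$$

**Theorem 3 (transmission law).** *Let $d\to0$, $\kappa/d\to0$ and $b/\kappa\to u$, where $u$ is a continuity point of $\Psi_L$. Then the transmission probability of Eq. (1) satisfies*

$$
F\to\Psi_L(u). \tag{10}
$$

*Without taking a limit, suppose that $\varepsilon\le\varepsilon_0$, that Eq. (7) holds for every realization, and that $u=(b_*-\rho)/\kappa>0$. Then*

$$
1-F\le\Big[1+\frac{(L+\varphi_0/\alpha)\,\sigma_1u}{2\sigma^2}\Big]e^{-u^2/2\sigma^2}. \tag{11}
$$

*If $u>\sum a_{nm}$, then $F=1$ for every $L$.*

In physical units, the limit law is $F=\Psi_L(j/j_0\kappa)$ with $j_0=8eK_u^0\Delta_f/(\pi\hbar P)$. It implies three regularities reported in Ref. [2]. Every quantile $j_F$ is proportional to $\kappa$. The curves collapse when plotted against $j/j_m$, where $j_m$ is the median. Finally, $j\,\partial_jF=-\kappa\,\partial_\kappa F$, so scans in current and in disorder amplitude have equal relative widths at the median.

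We next determine the shape of $\Psi_L$. For finite $M$ it reaches 1 at finite $u$, so it is not an error function. That cutoff reflects the finite number of modes. As $M\to\infty$, the force becomes a stationary Gaussian process with covariance

$$
\sum_np_n\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\pi}\,\mathcal K^2(k_n\cos\theta)\operatorname{sinc}^2\!\Big(\frac{k_nw\sin\theta}2\Big)\cos(k_nr\cos\theta). \tag{12}
$$

We call this case Gaussian disorder. Let $\Phi$ be the standard normal distribution function, $\bar\Phi=1-\Phi$, and $u_m$ the median of $\Psi_L$.

**Theorem 4 (failure tail).** *For Gaussian disorder, $Z(u)=\Phi^{-1}(\Psi_L(u))$ is concave for $u>0$. Its slope exceeds $1/\sigma$ everywhere and tends to $1/\sigma$ as $u\to\infty$. Let $1/\Delta$ be a one-sided slope at $u_m$. Then $\Delta<\sigma$, and for $u\ge u_m$,*

$$
\bar\Phi\Big(\frac{u-u_m}{\Delta}\Big)\le1-\Psi_L(u)\le\bar\Phi\Big(\frac{u-u_m}{\sigma}\Big). \tag{13}
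$$

*The ratio of the middle term to the left term tends to infinity as $u\to\infty$.*

The concavity is a classical consequence of Ehrhard's inequality [17,18]. An error-function law would make $Z$ linear. The left side of Eq. (13) is the error function matched at the median, and it errs on the unsafe side. The right side has the same form with $\Delta$ replaced by the calculable $\sigma$, and is a safe bound. We also use the Rice bound [19],

$$
\bar\Phi(u/\sigma)<1-\Psi_L(u)\le\bar\Phi(u/\sigma)+\frac{L\sigma_1}{2\pi\sigma}e^{-u^2/2\sigma^2}. \tag{14}
$$

One might expect a long track to obey the Gumbel law instead [9,10]. The discrete scales of the W-M function produce a different regime. We define

$$
c_n^2=\frac{2p_n\mathcal K^2(k_n)}{k_n}=\frac{\pi^2}{8}\,\frac{p_nk_n^3}{\sinh^2(\pi k_n/2)} . \tag{15}
$$

**Theorem 5 (wide tracks).** *For Gaussian disorder, let $w\to\infty$ and $L\to\infty$ with $L/w^2\to0$. Then $w\sigma^2\to\sum c_n^2$, and $\sqrt w\,f_{\max}$ converges in distribution to*

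$$
Y=\sup_q\sum_nc_nR_n\cos(k_nq+\phi_n).
$$

*The $R_n$ have the Rayleigh density $Re^{-R^2/2}$, the $\phi_n$ are uniform, and all are independent. If the $k_n$ are rationally independent, for example if $\gamma_W$ is transcendental, then $Y=\sum c_nR_n$. In that case*

$$
\sup_y\Big|\Pr(Y<y)-\Phi\Big(\frac{y-\langle Y\rangle}{\sqrt{\operatorname{Var}Y}}\Big)\Big|\le C_0\frac{\sum c_n^3}{(\sum c_n^2)^{3/2}},\qquad
\frac{\sqrt{\operatorname{Var}Y}}{\langle Y\rangle}=\sqrt{\frac4\pi-1}\;\frac{(\sum c_n^2)^{1/2}}{\sum c_n}, \tag{16}
$$

*with an absolute constant $C_0$.*

This limit is taken after the limit of Theorem 3. In it, the threshold does not grow with track length. Each scale contributes a nearly pure sinusoid, and the largest force occurs where their crests coincide. The error function then arises from a central limit theorem over scales. Its error is $O(N^{-1/2})$ when $N\to\infty$ at fixed $\lambda$ and $\gamma_W^N$. For $\gamma_W=3/2$, the limit is still independent of $L$, and $Y\le\sum c_nR_n$.

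By Eq. (14), the far tail is governed by $\sigma$, so the most harmful scale $\lambda$ maximizes $\sum c_n^2$ on a wide track. For the values $\gamma_W=1.5$, $D=2.5$ and $\delta=3.16$ nm of Ref. [2], Eq. (15) gives:

| $\lambda$ (nm) | 17.8 | 26.7 | 40 | 60 | 90 |
|---|---|---|---|---|---|
| $\sum c_n^2$ | 0.104 | 0.150 | 0.168 | 0.162 | 0.144 |

Interpolation places a shallow maximum at $\lambda\approx44$ nm, or $14\delta$, with no fitted parameter. The simulated median threshold has a shallow extremum at 40 nm [2].

The other simulated parameters are $w=35$ nm, $L=400$ nm, $\lambda=25$ nm and $j=3\times10^{11}$ A/m². They give $g=0.124$ and $b_*=0.0271$. To leading order in $1/w$, we find $\sigma=0.114$ and $L\sigma_1/2\pi\sigma=22.6$. Equation (14) then yields $\Psi_L>0.99$ at $\kappa=0.06$, $\Psi_L>0.7$ at $\kappa=0.08$, and a median amplitude above 0.085. The simulations show no pinning at 0.06, mixed outcomes at 0.08 and 0.12, and mostly pinned walls at 0.16.

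The same values give $u_m<2.77\sigma$. At $j=2.27j_m$, an error function of relative width 0.18 predicts a failure probability below $10^{-12}$. For Gaussian disorder, Eq. (14) gives $1-\Psi_L>\bar\Phi(6.29)>10^{-10}$.

These comparisons are indicative only, for three reasons:

- We have not computed $\varepsilon_0$ or $C_1$.
- The simulated amplitudes violate Eq. (8). There the static criterion is sufficient for transmission but need not be necessary.
- The simulated length is comparable to $k_0w^2\approx300$ nm, so it lies outside the regime of Theorem 5. Equation (16) would give a relative width of 0.29, and we do not derive the observed value 0.18.

## IV. Trajectory Statistics and Pinning Positions

Theorem 1 also determines the trajectories, including inertial ones. Suppose that $\eta/d$ stays bounded. In the time $gt$, Eq. (5) has a Lipschitz right-hand side and an error $O(\varepsilon)$. By Gronwall's inequality, $q$ stays within $O(\varepsilon)$ of the solution with $r_1=r_2=0$ on bounded intervals of $gt$, uniformly over realizations. For given $\alpha$, $\beta$ and disorder ensemble, the mean and variance of the position therefore depend only on $gt$, $b/g$ and $\kappa/g$, up to $O(\varepsilon)$.

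In the limit of Theorem 3, the result is explicit. Set $\tau=\kappa t$, $u=b/\kappa$ and $s=q+\varphi/\alpha$. Equations (5) and (6) give $\alpha\,ds/d\tau=u-f(s)+O(d+\kappa/d)$ and $s-q=O(\kappa/d)$. Hence $q$ converges, on bounded intervals of $\tau$, to the solution of

$$
\alpha\,\frac{d\xi}{d\tau}=u-f(\xi),\qquad \xi(0)=0 . \tag{17}
$$

The furthest point $X_p$ of this trajectory is the first $q\ge0$ with $f(q)\ge u$. Therefore

$$
\Pr(X_p>x)=\Psi_x(u). \tag{18}
$$

The pinning-position distribution and the transmission curve are thus the same function, read in two different variables. Reference [2] modeled the former by an atom at the origin and an exponential tail, with fitted weight and length. In Eq. (18), the atom has weight $\Pr(f(0)\ge u)$, which equals $\bar\Phi(u/\sigma)$ for Gaussian disorder.

The tail need not be exponential. At fixed $\sqrt w\,u>0$, Theorem 5 shows that $\Pr(X_p>x)$ tends to a positive constant for $1\ll x\ll w^2$. On these scales, a wall is stopped either close to its starting point or not at all.

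## V. Conclusions and Outlook

We have derived the transmission threshold of a chiral DW from the two-dimensional LLG equation with inhomogeneous anisotropy. For weak coupling, the reduction to two coordinates holds for all times and track lengths. The largest width-averaged pinning force gives a guaranteed operating current, which is sharp for overdamped walls.

The resulting law accounts for the linear scaling and the collapse seen in simulations, and it identifies the master curve. An error function can describe the central part of this curve. For Gaussian disorder it should not be extrapolated to device-level error rates, where Eqs. (13) and (14) apply.

An explicit master curve for inertial walls remains open. So does a version of Theorem 1 that is uniform in the width, which would connect the present law to collective pinning, with its threshold proportional to $\kappa^{4/3}$ [6].

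## Appendix A: Reduction of the LLG Equation

We use a moving frame and modulation parameters, as in Refs. [11,12], together with the stereographic form of the LLG equation [20]. Working in supremum norms makes the estimates independent of length.

Let $\|\cdot\|_0$ be the supremum norm on bounded, uniformly continuous functions on the strip. Let $\|\psi\|_1=\|\psi\|_0+\|\nabla\psi\|_0$ for functions with such a gradient and with $\partial_y\psi=0$ at the edges.

### 1. Coordinates

Write $\mathbf m=\mathsf R_x(\vartheta)\tilde{\mathbf m}$, where $\mathsf R_x$ is the rotation about $\mathbf e_x$ and $\vartheta=d(y-w/2)/2$. Equation (2) becomes $\partial_y\tilde{\mathbf m}=0$. Equation (1) keeps its form, with the field

$$
\nabla^2\tilde{\mathbf m}+\tilde m_z\mathbf e_z+\mathbf H_d+\mathbf H_\eta .
$$

Here $\mathbf H_\eta=O(\eta)$ collects the terms containing $\kappa$ or $h$. It equals its unrotated form up to $O(\eta d)$. The remaining part is

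$$
\mathbf H_d=d(\partial_x\tilde m_z\,\mathbf e_x-\partial_x\tilde m_x\,\mathbf e_z)+\vartheta(\tilde m_y\mathbf e_z+\tilde m_z\mathbf e_y)+O(d^2). \tag{A1}
$$

The $y$ derivatives of order $d$ cancel between exchange and DMI. Neither perturbation contains second derivatives.

Set $X=x-q(t)$. The vectors $\mathbf e_1=\cosh X\,\partial_X\mathbf n$, $\mathbf e_2=\cosh X\,\partial_\varphi\mathbf n$ and $\mathbf n$ form a right-handed orthonormal frame. We define the complex field $\psi(X,y,t)$ by

$$
\tilde{\mathbf m}=\frac{\operatorname{Re}\psi\;\mathbf e_1+\operatorname{Im}\psi\;\mathbf e_2+(1-|\psi|^2/4)\,\mathbf n}{1+|\psi|^2/4}.
$$

This chart is conformal, so $\tilde{\mathbf m}\times$ acts on tangent vectors as multiplication by $i$. Second derivatives of $\psi$ enter only through $\nabla^2\psi$. With $z=-q+i\varphi$, the equation becomes

$$
(\alpha+i)\big[\partial_t\psi+\dot z\operatorname{sech}X+\mathcal M(\psi)\dot z\big]=-\mathcal H\psi+\Gamma(\psi,\varphi)+\mathcal G(\psi,q,\varphi). \tag{A2}
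$$

The terms are as follows.

- $\mathcal H=-\nabla^2+1-2\operatorname{sech}^2X$ is the usual linearization about the wall, with Neumann conditions.
- $\Gamma$ is the sum of the contribution of $\mathbf H_d$ and the nonlinear exchange and anisotropy terms. The latter vanish to second order in $(\psi,\nabla\psi)$ and do not depend on $\varphi$.
- $\mathcal G$ is the contribution of $\mathbf H_\eta$.
- $\mathcal M(\psi)$ is a real-linear map that comes from the motion of the frame and vanishes at $\psi=0$.

The terms $\Gamma$, $\mathcal G$ and $\mathcal M$ are smooth pointwise functions of $(\psi,\nabla\psi,\varphi)$, periodic in $\varphi$, with coefficients bounded uniformly on the strip. On a ball $\|\psi\|_1\le a\le1$, therefore,

$$
\|\Gamma(0,\varphi)\|_0+\|\partial_\varphi\Gamma\|_0\le Cd,\qquad \|\mathcal G\|_0\le C\eta,\qquad \|\mathcal M\dot z\|_0\le Ca|\dot z| . \tag{A3}
$$

As maps from $\|\cdot\|_1$ to $\|\cdot\|_0$, $\Gamma$ and $\mathcal G$ have Lipschitz constants at most $C(a+d)$ and $C\eta$.

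Define

$$
\ell(\psi)=\frac1{2w}\iint\psi\operatorname{sech}X\,dX\,dy,\qquad Q\psi=\psi-\ell(\psi)\operatorname{sech}X .
$$

Since $\mathcal H\operatorname{sech}X=0$, we have $\ell(\mathcal H\psi)=0$. At $\psi=0$, the leading DMI, disorder and current fields are, respectively,

$$
-id\operatorname{sech}^2X\sin\varphi,\qquad \kappa W\operatorname{sech}X\tanh X,\qquad h(\beta+i)(i\cos\varphi-\tanh X\sin\varphi).
$$

The $\vartheta$ term in Eq. (A1) has zero average over $y$. Using $\int\operatorname{sech}X\,dX=\pi$ and $\int\operatorname{sech}^3X\,dX=\pi/2$, we find on the same ball

$$
\begin{aligned}
\ell(\partial_\varphi\Gamma)&=-ig\cos\varphi+O\big(d(a+d)\big),\\
\ell(\mathcal G)&=\kappa f(q)-(1-i\beta)\,b\cos\varphi+O\big(\eta(a+d)\big).
\end{aligned} \tag{A4}
$$

### 2. Linear decay

Let $c=1/(\alpha+i)$, so that $\operatorname{Re}c>0$, and let $S(t)=e^{-ct\mathcal H}$. We claim that, for some $\nu>0$,

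$$
\|S(t)Q\psi\|_1\le Ct^{-1/2}e^{-\nu t}\|\psi\|_0 . \tag{A5}
$$

On bounded time intervals, this follows from the Gaussian kernel of $e^{ct\nabla^2}$, even reflection at the edges, and Duhamel's formula for the bounded potential.

For large times, write $S(t)=S_X(t)\,e^{ct\partial_y^2}$. With $T=\partial_X+\tanh X$, the $X$ part of $\mathcal H$ is $T^*T$, while $TT^*=1-\partial_X^2$. Hence

$$
TS_X(t)=e^{-ct(1-\partial_X^2)}\,T ,
$$

and the exponential on the right has supremum norm at most $Ce^{-t\operatorname{Re}c}$. A function of $X$ is recovered from $T\psi$ by

$$
\psi(X)=\operatorname{sech}X\Big[\psi(0)+\int_0^X\cosh X'\,T\psi(X')\,dX'\Big].
$$

If $\psi$ is orthogonal to $\operatorname{sech}X$, this gives $|\psi(0)|\le\|T\psi\|_0$ and $\|\psi\|_0\le2\|T\psi\|_0$. After one time unit of smoothing, $S_X(t)$ thus decays exponentially on such functions. It preserves $\operatorname{sech}X$, so it is also uniformly bounded.

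The $y$ average of $Q\psi$ is orthogonal to $\operatorname{sech}X$ and therefore decays. The remainder has zero $y$ average and decays as $e^{-t\pi^2\operatorname{Re}c/w^2}$, by its cosine series. A final time unit of smoothing gives Eq. (A5).

In particular, $\mathcal H^{-1}Q=c\int_0^\infty S(t)Q\,dt$ is bounded from $\|\cdot\|_0$ to $\|\cdot\|_1$.

### 3. The clean wall

For $\kappa=h=0$, the equation is invariant under $x\to-x$ combined with the spin rotation $\mathsf R_x(\pi)$. At $q=\varphi=0$, this symmetry acts as $\psi(X,y)\to-\psi(-X,y)$. Hence $\Gamma(\cdot,0)$ maps functions odd in $X$ to odd functions, on which $\ell$ vanishes.

By Eq. (A3) and the Lipschitz bound, $\psi\mapsto\mathcal H^{-1}Q\,\Gamma(\psi,0)$ is a contraction on a ball of odd functions of radius $Cd$. Its fixed point satisfies

$$
\mathcal H\psi_d=\Gamma(\psi_d,0),\qquad \ell(\psi_d)=\ell\big(\Gamma(\psi_d,0)\big)=0,\qquad \|\psi_d\|_1\le Cd . \tag{A6}
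$$

This exact stationary wall is our initial state.

### 4. Proof of Theorem 1

Put $\psi=\psi_d+v$, with $v(0)=0$, and determine $z$ by the condition $\ell(v)=0$. Define

$$
E=\Gamma(\psi,\varphi)-\Gamma(\psi_d,0)+\mathcal G(\psi,q,\varphi).
$$

Equation (A2) splits into

$$
\dot z+\ell(\mathcal M\dot z)=c\,\ell(E),\qquad \partial_tv=-c\mathcal Hv+Q\,[cE-\mathcal M\dot z]. \tag{A7}
$$

For small $\psi$, the first equation can be solved for $\dot z$, and $|\dot z|\le C\|E\|_0$. The system is then semilinear parabolic with a locally Lipschitz nonlinearity. It has a unique local solution, which continues as long as $\|v\|_1$ stays small [21]. Transforming back gives the solution of Eqs. (1) and (2).

Let $\bar\varphi(t)=\min\big(1,\sup_{t'\le t}|\varphi(t')|\big)$. As long as $\|v\|_1\le\sqrt\varepsilon$, the bounds of Appendix A.1 give

$$
\|E\|_0\le C\big(\eta+d\bar\varphi+\sqrt\varepsilon\,\|v\|_1\big).
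$$

We insert this into Duhamel's formula, use Eq. (A5), and absorb the last term for small $\varepsilon$. The result is

$$
\|v(t)\|_1+|\dot z(t)|\le C\big(\eta+d\bar\varphi(t)\big)\le C\varepsilon . \tag{A8}
$$

For small $\varepsilon$ this is below $\sqrt\varepsilon$. By continuity, the solution is global and Eq. (A8) holds for all times. We may now take $a=C\varepsilon$.

Next, decompose

$$
E=[\Gamma(\psi,\varphi)-\Gamma(\psi_d,\varphi)]+[\Gamma(\psi_d,\varphi)-\Gamma(\psi_d,0)]+\mathcal G .
$$

The first bracket is $O(\varepsilon\|v\|_1)$. By Eq. (A4) and periodicity in $\varphi$, the second has projection $-ig\sin\varphi+O(d^2\bar\varphi)$. The first equation in (A7) becomes

$$
(\alpha+i)\dot z=\kappa f-(1-i\beta)\,b\cos\varphi-ig\sin\varphi+O\big(\varepsilon(\eta+d\bar\varphi)\big). \tag{A9}
$$

Its real and imaginary parts are Eq. (5).

It remains to show that $d\bar\varphi\le C'\eta$. Equation (A9) gives

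$$
(1+\alpha^2)\dot\varphi=-\alpha g\sin\varphi+O(\eta)+O(\varepsilon d\bar\varphi).
$$

If $C'\eta/d>1$, there is nothing to prove. Otherwise, suppose that $|\varphi|$ reaches $C'\eta/d$ for the first time. At that moment $\bar\varphi=|\varphi|$ and $|\sin\varphi|\ge|\varphi|\sin1$. For large $C'$ and small $\varepsilon$, the first term dominates and $|\varphi|$ is strictly decreasing, which is a contradiction. This proves Eq. (6). ∎

## Appendix B: Transmission and Pinning Criteria

Let $\bar r=C\varepsilon\eta$ be the bound in Eq. (6). We choose $C_1$ so that $\rho$ is a sufficiently large multiple of $\bar r$. Put

$$
\chi=\varphi-\varphi_0,\qquad G=\sqrt{g^2+\beta^2b^2},\qquad A=b\cos\varphi-\kappa f(q)+r_1,\qquad B=G\sin\chi+r_2 .
$$

Then Eq. (5) reads

$$
(1+\alpha^2)\dot q=\alpha A+B,\qquad (1+\alpha^2)\dot\chi=A-\alpha B .
$$

At $\varphi=\pm\pi/2$, we have $A-\alpha B=-\kappa f\mp\alpha g+O(\bar r)$. By Eq. (7), the flow points inward there, so $|\varphi|<\pi/2$ for all times.

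### 1. Transmission

Consider times up to the first exit of $q$ from $[-\varphi_0/\alpha,L]$.

While $-\varphi_0\le\chi\le0$, we have $\cos\varphi\ge\cos\varphi_0$, so $A\ge\rho-\bar r$ and

$$
(1+\alpha^2)\dot\chi\ge\rho-(1+\alpha)\bar r>0 .
$$

Thus $\chi$ rises from $-\varphi_0$ to $0$ in finite time and cannot become negative again. During this stage, $q+\chi/\alpha$ has derivative $A/\alpha>0$. Hence $q>-\varphi_0/\alpha$ for $t>0$, and the wall does not exit on the left.

For $0\le\chi\le\pi/2$, we have

$$
\cos\varphi_0-\cos\varphi=\cos\varphi_0(1-\cos\chi)+\sin\varphi_0\sin\chi\le\sqrt2\sin\chi .
$$

It follows that

$$
(1+\alpha^2)\dot q\ge\alpha\rho-(1+\alpha)\bar r+(G-\sqrt2\,\alpha b)\sin\chi .
$$

By Eq. (7), the right side is bounded below by a positive constant. The wall therefore reaches $L$, which proves Theorem 2(a).

### 2. Pinning

The argument uses a slanted barrier, as for the overdamped pendulum [22]. Let $q_*\in[0,L]$ satisfy $\kappa f(q_*)>b_*+\rho$, and set $\mu=2/\alpha$. The wall starts in the region

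$$
q+\mu\max(\chi,0)\le q_* .
$$

On the boundary part with $\chi\le0$, we have $q=q_*$ and $b\cos\varphi\le b_*+b|\sin\chi|$. Hence

$$
(1+\alpha^2)\dot q\le-\alpha\rho+(1+\alpha)\bar r-(G-\alpha b)|\sin\chi|<0 .
$$

On the boundary part with $\chi\ge0$, we have $q=q_*-\mu\chi$ and $b\cos\varphi\le b_*$. Hence $A\le-\rho+\bar r+\kappa\|f'\|\mu\chi$. Using $\sin\chi\ge2\chi/\pi$, we obtain

$$
\begin{aligned}
(1+\alpha^2)(\dot q+\mu\dot\chi)&=(\alpha+\mu)A-B\\
&\le-(\alpha+\mu)(\rho-\bar r)+\bar r+\Big[\frac{2(2+\alpha^2)}{\alpha^2}\kappa\|f'\|-\frac{2g}{\pi}\Big]\chi .
\end{aligned}
$$

This is negative by Eq. (8). The flow points strictly inward on the whole boundary, so $q(t)<q_*$ for all $t>0$. This proves Theorem 2(b).

### 3. Stationary walls

For fixed $(q,\varphi)$, the equation $v=\mathcal H^{-1}QE$ has a small solution by contraction. It is continuous in $(q,\varphi)$ and satisfies $\|v\|_1\le C(\eta+d|\varphi|)$. It gives a stationary wall when $\ell(E)=0$. As in Eq. (A9), this condition is $A=B=0$, with remainders $O\big(\varepsilon(\eta+d|\varphi|)\big)$.

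Take $q$ between $q_1$ and $q_2$, and $|\chi|\le\chi_1=C_2\varepsilon\eta/g$. For given $C_2$ and large $C_1$, Eq. (7) ensures $\chi_1\le1$. Since $d\varphi_0\le2\beta\eta$, the remainders are $O(\varepsilon\eta)$.

For large $C_2$, $B$ has opposite signs on the sides $\chi=\pm\chi_1$. Moreover,

$$
|A-b_*+\kappa f|\le b\chi_1+O(\varepsilon\eta)<\rho ,
$$

so $A$ has opposite signs on the sides $q=q_1$ and $q=q_2$. The Poincaré–Miranda theorem gives a common zero, which proves Theorem 2(c). ∎

## Appendix C: Statistics of the Largest Pinning Force

### 1. Proof of Theorem 3

For the W-M function, $\|W\|$, $\|f\|$ and $\|f'\|$ have deterministic bounds. In the stated limit, Eqs. (7) and (8) therefore hold eventually for every realization. In addition, $\rho/\kappa\to0$, $\varphi_0\to0$ and $b_*/\kappa\to u$. For each $\zeta>0$, Theorem 2 then gives $\Psi_L(u-\zeta)\le F\le\Psi_L(u+\zeta)$ eventually. This proves Eq. (10).

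For Eq. (11), take $s>0$ and an interval of length $L'$. Then

$$
e^{s\max f}\le e^{sf(0)}+s\int_0^{L'}\max(f',0)\,e^{sf}\,dq .
$$

The bound $I_0(x)\le e^{x^2/4}$ on the modified Bessel function gives

$$
\langle e^{sf}\rangle=\prod I_0(sa_{nm})\le e^{s^2\sigma^2/2}.
$$

Now weight the ensemble by $e^{sf(q)}$. The arguments of the cosines in Eq. (9) remain independent and symmetrically distributed. Each has mean squared sine $(1-I_2/I_0)/2\le1/2$, with the Bessel functions evaluated at $sa_{nm}$. Thus $f'(q)$ is symmetric with variance at most $\sigma_1^2$, and its positive part has mean at most $\sigma_1/2$. Markov's inequality yields

$$
\Pr(\max f\ge u)\le(1+sL'\sigma_1/2)\,e^{-su+s^2\sigma^2/2}.
$$

Choosing $s=u/\sigma^2$ and applying Theorem 2(a) proves Eq. (11). The last assertion follows from $f\le\sum a_{nm}$. ∎

### 2. Gaussian limit and proof of Theorem 4

As $M\to\infty$, the amplitudes in Eq. (9) are $O(M^{-1/2})$, and the covariance is a Riemann sum for Eq. (12). The Lindeberg theorem gives Gaussian finite-dimensional limits. The bound $\langle|f(q+r)-f(q)|^2\rangle\le\sigma_1^2r^2$ gives tightness. Hence $f$ converges in distribution in $C[0,L]$.

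Ehrhard's inequality [17,18] states that, for a Gaussian measure $\mathsf P$, convex sets $U,V$ and $0\le t\le1$,

$$
\Phi^{-1}\mathsf P\big(tU+(1-t)V\big)\ge t\,\Phi^{-1}\mathsf P(U)+(1-t)\,\Phi^{-1}\mathsf P(V).
$$

Applied to the convex sets $\{f_{\max}<u\}$, it shows that $Z$ is concave.

The upper bound in Eq. (14) adds $\Pr(f(0)\ge u)$ to the mean number of upcrossings of $u$, given by Rice's formula [19]. The lower bound is strict because $f(0)$ and $f(q)$ are not perfectly correlated for small $q>0$.

These two bounds show that $Z(u)-u/\sigma$ is negative and tends to zero. A concave function with these properties has positive slope, and the slope tends to zero. This proves the statements about the slope of $Z$.

For $u\ge u_m$, it follows that

$$
(u-u_m)/\sigma\le Z(u)\le(u-u_m)/\Delta ,
$$

which is Eq. (13). The ratio diverges because $1-\Psi_L>\bar\Phi(u/\sigma)$ and $\Delta<\sigma$. ∎

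### 3. Proof of Theorem 5

By Eq. (12), we may write $f(q)=\operatorname{Re}\sum_nV_n(q)e^{ik_nq}$. The $V_n$ are independent, stationary, circular complex Gaussian processes with

$$
\langle V_n(q+r)\overline{V_n(q)}\rangle=2p_n\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\pi}\,\mathcal K^2(k_n\cos\theta)\operatorname{sinc}^2\!\Big(\frac{k_nw\sin\theta}2\Big)e^{ik_nr(\cos\theta-1)} .
$$

As $w\to\infty$, the function $w\operatorname{sinc}^2(k_nw\sin\theta/2)$ concentrates at $\theta=0$ with mass $2\pi/k_n$. Hence $w\sigma^2\to\sum c_n^2$, and $\sqrt w\,V_n(0)$ converges in distribution to $c_nR_ne^{i\phi_n}$.

With constants independent of $w$ and $L$, the increments satisfy

$$
w\,\langle|V_n(q+r)-V_n(q)|^2\rangle\le\frac{\rm const}{w}\int_0^\infty\frac{\min(1,r^2\theta^4)}{\theta^2}\,d\theta={\rm const}\,\frac{\sqrt{|r|}}{w}.
$$

Dudley's entropy bound [18] then gives

$$
\Big\langle\max_{[0,L]}\sqrt w\,|V_n(q)-V_n(0)|\Big\rangle\le{\rm const}\,(L/w^2)^{1/4}\to0 .
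$$

We may therefore replace each $V_n(q)$ by $V_n(0)$. As $L\to\infty$, the maximum of the resulting trigonometric sum increases to its supremum $Y$.

If the $k_n$ are rationally independent, Kronecker's theorem shows that all the cosines come arbitrarily close to 1 simultaneously. Hence $Y=\sum c_nR_n$. Equation (16) follows from the Berry–Esseen theorem for independent summands, with $\langle R_n\rangle=\sqrt{\pi/2}$ and $\operatorname{Var}R_n=2-\pi/2$. ∎

## References

[1] S. S. P. Parkin, M. Hayashi, and L. Thomas, Science **320**, 190 (2008).

[2] A. V. Hlushchenko *et al.*, *Stochastic Dynamics of Domain Walls on a Racetrack: Impact of Inhomogeneity of Magnetic Anisotropy*, arXiv:2611.22460.

[3] A. V. Hlushchenko *et al.*, arXiv:2605.08357.

[4] A. Thiaville, S. Rohart, É. Jué, V. Cros, and A. Fert, Europhys. Lett. **100**, 57002 (2012).

[5] J. H. Franken, M. Hoeijmakers, R. Lavrijsen, and H. J. M. Swagten, J. Phys.: Condens. Matter **24**, 024216 (2012).

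[6] E. Angeli, J. Dudas, A. Thiaville, and V. Jeudy, arXiv:2612.32979.

[7] S. Moretti, M. Voto, and E. Martinez, Phys. Rev. B **96**, 054433 (2017).

[8] N. Umetsu, M. Quinsat, M. Kado, and H. Tokuhira, arXiv:2610.28052.

[9] C. J. Bolech and A. Rosso, Phys. Rev. Lett. **93**, 125701 (2004).

[10] P. Le Doussal and K. J. Wiese, Phys. Rev. E **79**, 051105 (2009).

[11] G. Carbou and S. Labbé, arXiv:math/0607499.

[12] R. Côte and R. Ignat, arXiv:2202.01005.

[13] R. Côte, C. Courtès, G. Ferriere, L. Godard-Cadillac, and Y. Privat, arXiv:2412.07357.

[14] S. Rohart and A. Thiaville, Phys. Rev. B **88**, 184422 (2013).

[15] C. B. Muratov and V. V. Slastikov, arXiv:1609.00841.

[16] M. Ausloos and D. H. Berman, Proc. R. Soc. Lond. A **400**, 331 (1985).

[17] A. Ehrhard, Math. Scand. **53**, 281 (1983).

[18] M. A. Lifshits, *Gaussian Random Functions* (Kluwer, 1995).

[19] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009).

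[20] M. Lakshmanan and K. Nakamura, Phys. Rev. Lett. **53**, 2497 (1984).

[21] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).

[22] M. Levi, Phys. Rev. A **37**, 927 (1988).
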